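\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\LARGE \bf Radiative Neutrino Mass and Baryogenesis\\ with Asymmetric Scotogenic Scalar Triplet\\}
\vspace{0.4in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The scotogenic model of Brdar, Picek and Radov\v ci\'c generates neutrino masses from a hypercharge-zero scalar triplet, a charged scalar singlet and three vectorlike lepton doublets. Its dark matter is a thermal multi-TeV triplet, which a recent analysis finds excluded. We show that the same multiplets, with different dark charges, account for neutrino masses, viable dark matter and the baryon asymmetry together. We consider one variant with a $Z_3$ symmetry and one in which $Z_3$ is the remnant of a gauged $U(1)_D$. In both, late decays of one doublet create the baryon and triplet asymmetries, in a ratio independent of the CP phase and, at leading order, of the doublet abundance. A 700 GeV triplet can then be all of the dark matter, with its annihilation signal reduced about a hundredfold. For the gauged variant we prove that a symmetry-protected triplet asymmetry needs at least three doublets, and that with three the remnant must be $Z_3$.
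\end{abstract}

\section{Introduction}

The Standard Model (SM) leaves neutrino masses, dark matter (DM) and the baryon asymmetry unexplained. Scotogenic models~\cite{Ma} connect the first two by placing the DM inside a neutrino mass loop. In the model of Brdar, Picek and Radov\v ci\'c~\cite{BPR}, the DM is the neutral component of a hypercharge-zero scalar triplet, stabilized by $Z_2$ or by a gauged $U(1)_D$. Thermal freeze-out puts its mass beyond the reach of the LHC. Moreover, a thermal real triplet with decoupled partners has recently been found excluded by direct and indirect searches combined~\cite{Gaurav}, subject to the usual uncertainty in the halo profile.

Here we keep the multiplets of~\cite{BPR} and change their dark charges. The triplet becomes asymmetric DM, light enough for the LHC and with very few antiparticles left to annihilate. The decays that produce its asymmetry also produce the baryon asymmetry through leptogenesis~\cite{FY}. No Majorana fermion, additional DM field or mass degeneracy is needed.

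The loop belongs to the classifications of~\cite{class}. Gauged dark symmetries for such loops were studied in~\cite{MPR}. The recent $Z_N$ classification~\cite{YZ} covers neither triplets nor charged singlets. Among models that also produce baryons, Ref.~\cite{LuGu} retains a symmetric thermal triplet, while the scotogenic cogenesis of~\cite{Asai} adds a singlet as DM.

Several ingredients come from other contexts. Leptogenesis can supply a DM asymmetry~\cite{FRV}, and Chun~\cite{Chun} applied this idea to an electroweak multiplet, using decays of seesaw neutrinos. Asymmetries in multiplets with nonzero hypercharge were considered in~\cite{MADM}. CP-violating decays of vectorlike doublets appear in Dirac leptogenesis~\cite{MP}, and baryogenesis from decays after freeze-out appears in~\cite{CS}. What is new here is that the multiplets of the neutrino mass loop perform all these tasks, and that we determine the minimal gauged realization.

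Section 2 gives the fields and the neutrino masses. Section 3 finds the triplet asymmetry required by the DM density and compares the signals with experiment. Section 4 derives both asymmetries in the $Z_3$ variant. Section 5 classifies the gauged variants and exhibits one that works, and Section 6 collects the results and their limitations.

\section{Neutrino mass from a Dirac doublet}

Under $SU(2)_L\times U(1)_Y$ the SM leptons and Higgs field transform as $L_\alpha\sim(2,-1)$ and $H\sim(2,1)$, with $v_H=174$ GeV. The new scalars are $h^+\sim(1,2)$ and the complex triplet
\begin{equation}
\Delta=\frac{\sigma_j\Delta^j}{\sqrt2}=
\begin{pmatrix}\Delta^0/\sqrt2&\Delta^+\\ \Delta^-&-\Delta^0/\sqrt2\end{pmatrix}\sim(3,0)\ .
\end{equation}
The three vectorlike doublets are $X,X',\Psi\sim(2,-1)$. We use left-handed two-component spinors and denote their Dirac partners by $X^c,X'^c,\Psi^c$. Under $Z_3$ the fields $\Delta,h^-,X,X'$ have charge $+1$, the field $\Psi$ has charge $-1$, and the SM is neutral. The fermion terms are
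\begin{align}
-\mathcal L={}&MX^cX+M'X'^cX'+M_\Psi\Psi^c\Psi+f_\alpha\Psi^c\Delta^\dagger L_\alpha\nonumber\\
&+h^+L_\alpha^Ti\sigma_2(a_{1\alpha}X+b_{1\alpha}X')
+(a_{2\alpha}X^c+b_{2\alpha}X'^c)\Delta L_\alpha\nonumber\\
&+(a_3X^c+b_3X'^c)\Delta^\dagger\Psi+\mathrm{H.c.}
\label{L}
\end{align}
The only other allowed terms are $\Psi^c\Delta X$ and $\Psi^c\Delta X'$, which we set to zero. They need no counterterms, because a $U(1)$ broken only by $M_\Psi$ forbids them.

Since $\mathrm{Tr}\,\Delta^3=0$, the general potential is, with $|\Delta|^2=\mathrm{Tr}\,\Delta^\dagger\Delta$,
\begin{align}
V={}&\lambda_1(H^\dagger H-v_H^2)^2+\mu_h^2|h^+|^2+\lambda_2|h^+|^4+\mu_\Delta^2|\Delta|^2+\lambda_3|\Delta|^4\nonumber\\
&+H^\dagger H\,(\lambda_4|h^+|^2+\lambda_5|\Delta|^2)+\lambda_6|h^+|^2|\Delta|^2\nonumber\\
&+(\lambda_7H^\dagger\Delta\tilde Hh^++\mathrm{H.c.})+\lambda_8|\mathrm{Tr}\,\Delta^2|^2+\lambda_9H^\dagger[\Delta,\Delta^\dagger]H\ .
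\label{V}
\end{align}
Take $\mu_h^2$ and $\lambda_{1,2,3,4,6,7,8}$ positive. Completing the square in $|h^+|$ bounds the $\lambda_{4,5,7,9}$ terms below by $-\bar\lambda H^\dagger H|\Delta|^2$, where $\bar\lambda=\lambda_7^2/\lambda_4+|\lambda_5|+|\lambda_9|$. The $Z_3$-symmetric vacuum is therefore the global tree-level minimum if $\bar\lambda^2<4\lambda_1\lambda_3$ and $\mu_\Delta^2>\bar\lambda v_H^2$. The values $\lambda_3=0.4$ and $\lambda_4=0.6$ suffice for all points used below.

We take $M'>M$, with both far above the other masses. All terms without $X$ and $X'$ conserve $B-L$ and a dark number $D$, with
\begin{equation}
(L,D)=(0,1)\ \text{ for }\Delta\text{ and }h^-\ ,\qquad (L,D)=(1,-1)\ \text{ for }\Psi\ .
\label{charges}
\end{equation}
Asymmetries in these numbers therefore survive at low temperature. The exact $Z_3$ forbids $\Delta^0$--$\Delta^{0*}$ oscillations to all orders.

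The term $\lambda_7v_H^2\Delta^-h^+$ mixes two charged scalars into states $S_{1,2}$, with $\sin\theta\cos\theta\,(m_{S_1}^2-m_{S_2}^2)=\lambda_7v_H^2$. Up to an overall sign, the $X'$ loop gives
\begin{equation}
\mathcal M_\nu=\frac{\lambda_7v_H^2M'}{16\pi^2}\,(b_1b_2^T+b_2b_1^T)
\int_0^\infty\frac{t\,dt}{(t+M'^2)(t+m_{S_1}^2)(t+m_{S_2}^2)}\ .
\label{mnu}
\end{equation}
This is the loop of~\cite{BPR}. Our prefactor is half of the one printed there and agrees with~\cite{YZ} for the same topology. The $X$ loop is negligible for the small $a_i$ used below. For $M'\gg m_{h^+}\gg m_\Delta$ the integral is $M'^{-2}\ln(M'^2/m_{h^+}^2)$.

As in other models with one Dirac fermion in the loop~\cite{Hagedorn}, the matrix has rank two and fits any mixing matrix $U$. For normal ordering, choose
\begin{equation}
b_{1\alpha},\,b_{2\alpha}\ \propto\ \sqrt{m_3}\,U^*_{\alpha3}\pm i\sqrt{m_2}\,U^*_{\alpha2}\ .
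\end{equation}
Then $\mathcal M_\nu=U^*\mathrm{diag}(0,m_2,m_3)U^\dagger$, up to a phase, provided that
\begin{equation}
\lambda_7=\frac{8\pi^2\Lambda\,(m_2+m_3)}{v_H^2\ln(M'^2/m_{h^+}^2)}\ ,\qquad
\Lambda\equiv\frac{M'}{|b_1||b_2|}\ .
\label{l7}
\end{equation}
The data~\cite{NuFit} give $m_2+m_3=0.059$ eV and fix the overlap
\begin{equation}
\rho\equiv\frac{|b_1^\dagger b_2|}{|b_1||b_2|}=\frac{m_3-m_2}{m_3+m_2}\ ,\qquad\rho^2\simeq0.50\ .
\end{equation}

From now on $m_{h^+}=M_\Psi=10$ TeV and $|f|=10^{-4}$. Then $h^+$ decays through $\lambda_7$ and $\Psi$ through $f$, both before the electroweak transition. Charged lepton flavour violation is unobservably small.

\section{Dark matter from a triplet asymmetry}

Gauge loops raise the charged triplet components by 166 MeV~\cite{CFS}. Mixing with $h^+$ lowers one of them by about $\lambda_7^2v_H^4/(2m_\Delta m_{h^+}^2)$, which is below 2 MeV for $\lambda_7\le0.45$ and $m_\Delta=700$ GeV. The $\lambda_9$ term shifts them by $\pm\lambda_9v_H^2/(2m_\Delta)$. Thus $\Delta^0$ is the lightest dark state if the low-energy value of $|\lambda_9|$ is below $7\times10^{-3}$. We take it to be negligible.

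Let $Y_+$ and $Y_-$ be the majority and minority triplet densities divided by the entropy density $s$. Set $|Y_D|=Y_+-Y_-$ and $r=Y_-/Y_+$. The observed abundances~\cite{Planck} require
\begin{equation}
m_\Delta|Y_D|\,\frac{1+r}{1-r}=4.37\times10^{-10}\ \mathrm{GeV}\ ,\qquad Y_B=8.7\times10^{-11}\ .
\label{obs}
\end{equation}
With $x=m_\Delta/T$, the Boltzmann equation takes the form~\cite{GSV}
\begin{equation}
\frac{dr}{dx}=-\frac{c}{x^2}\left[r-\Big(\frac{Y_\Delta^{\rm eq}}{Y_+}\Big)^2\right],\qquad
c=\sqrt{\frac{\pi g_*}{45}}\,M_{\rm Pl}\,m_\Delta|Y_D|\langle\sigma v\rangle\ ,
\label{req}
\end{equation}
where $Y_\Delta^{\rm eq}=135x^2K_2(x)/(4\pi^4g_*)$.

The isospin-averaged particle--antiparticle cross section at threshold is $g^4/(8\pi m_\Delta^2)$. Thermal corrections reduce it by less than 15\% for $x\ge28$~\cite{LuGu}. We use 0.85 times the threshold value and omit the Sommerfeld enhancement, which would lower $r$ further. For $g=0.64$ and $g_*=86$, Eq.~(\ref{obs}) gives $c=(8.6\ \mathrm{TeV}/m_\Delta)^2(1-r)/(1+r)$, where $r$ is the final value.

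We integrate Eq.~(\ref{req}) from $x_0=28$, where $r\le1$ and $Y_\Delta^{\rm eq}=5.5\times10^{-13}$. We use $Y_+\ge|Y_D|$ and $1/x_0-1/x\le(x-x_0)/x_0^2$. Since $(Y_\Delta^{\rm eq})^2$ falls faster than $e^{-1.89(x-x_0)}$,
\begin{equation}
r(\infty)\le e^{-c/x_0}\left[1+\frac{c}{1.89\,x_0^2-c}\Big(\frac{Y_\Delta^{\rm eq}(x_0)}{Y_D}\Big)^2\right].
\end{equation}
This gives
\begin{equation}
r<3\times10^{-5},\ 8\times10^{-4},\ 6\times10^{-3}\quad\text{for}\quad m_\Delta=500,\ 600,\ 700\ \mathrm{GeV}\ .
\end{equation}
We adopt $m_\Delta=700$ GeV, for which the required ratio of asymmetries is
\begin{equation}
|Y_D/Y_B|=7.1\times10^{-3}\ .
\label{target}
\end{equation}

The annihilation rate today is $n_+n_-\sigma v$, compared with $\frac12n^2\sigma v$ for a real triplet. At equal mass and density, all annihilation signals, including photon lines, are multiplied by $2r/(1+r)^2<0.012$. With $\sigma v(W^+W^-)=g^4/(4\pi m_\Delta^2)$, the effective cross section is below $4\times10^{-27}\,\mathrm{cm^3/s}$ times the Sommerfeld factor. That factor is of order unity this far below the first resonance. For comparison, the H.E.S.S. limit in this channel is $3.7\times10^{-26}\,\mathrm{cm^3/s}$ at its strongest~\cite{HESS}. Semi-annihilation violates $D$ and is suppressed by $m_\Delta^2/M^2$.

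Gauge loops give a nucleon cross section of about $2\times10^{-47}\,\mathrm{cm^2}$~\cite{DD}, close to the LZ limit at this mass~\cite{LZ}. Higgs exchange alone would give $\lambda_5^2f_N^2m_N^4/(4\pi m_H^4m_\Delta^2)$, with $f_N\simeq0.3$. The two amplitudes interfere, so that
\begin{equation}
\sigma_{\rm SI}\simeq1.8\times10^{-44}\,(\lambda_5-\lambda_5^0)^2\ \mathrm{cm^2}\ ,\qquad|\lambda_5^0|\simeq0.035\ .
\end{equation}
The interval $|\lambda_5-\lambda_5^0|<0.02$ has $\sigma_{\rm SI}<10^{-47}\,\mathrm{cm^2}$ and is allowed.

The charged components have the lifetime of a charged wino. For velocity $v$ and production angle $\vartheta$, the Born Drell--Yan rate of the complex triplet relative to the wino is $v^2\sin^2\vartheta/(2-v^2\sin^2\vartheta)\le1$. Disappearing-track searches exclude pure winos up to about 670 GeV~\cite{ATLAS}, so our point is allowed. The projected high-luminosity reach for a real triplet, which has half our production rate, extends to about 750 GeV if systematic errors are small~\cite{Chiang}.

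\section{Scotogenic model with $Z_3$ symmetry}

The doublet $X$ has three decay channels, with final-state charges $(L,D)$ given by Eq.~(\ref{charges}):
\begin{equation}
1:\ \bar Lh^-\ \ (-1,1)\ ,\qquad 2:\ L\Delta\ \ (1,1)\ ,\qquad 3:\ \Psi\Delta^*\ \ (1,-2)\ .
\end{equation}
The widths are $\Gamma_i=w_i|a_i|^2M/(32\pi)$, with isospin weights $w=(1,\frac32,\frac32)$. We write $A=\sum_iw_i|a_i|^2$, $\Gamma=AM/(32\pi)$ and $B_i=\Gamma_i/\Gamma$.

Let $j_i$ be the net yield of channel $i$ minus that of its conjugate. Once $X$ has disappeared, $\sum_ij_i=0$. Using the usual sphaleron factor~\cite{HT}, we obtain
\begin{equation}
Y_B=\frac{28}{79}\,Y_{B-L}=\frac{56}{79}\,j_1\ ,\qquad Y_D=-3j_3\ .
\label{yields}
\end{equation}

We first compute the CP asymmetries $\epsilon_i=(\Gamma_i-\bar\Gamma_i)/(2\Gamma)$. Unitarity gives $\epsilon_i=\sum_k\epsilon_{ik}$, where $\epsilon_{ik}=-\epsilon_{ki}$ arises from rescattering between channels $i$ and $k$. Set $\eta=M^2/M'^2$.

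The cut through channel 1 gives the $X$--$X'$ self-energy an absorptive part $\gamma\!\cdot\!p\;b_1^\dagger a_1/(32\pi)$. Channels 2 and 3 couple to the opposite chirality, so the $X'$ propagator supplies $M'/(M'^2-M^2)$.

For $\bar Lh^-\to L\Delta$ there is also a crossed diagram, with the two leptons interchanged. It has the same isospin factor, because $i\sigma_2\Delta$ is symmetric. Its propagator is $1/[M'(1+\eta t)]$ with $t=\cos^2(\vartheta/2)$, and the projection on $J=\frac12$ has weight $2(1-t)$. Up to a common sign of the loop terms, the decay amplitudes become
\begin{align}
a_2^*&\to a_2^*+\frac{i\sqrt\eta}{32\pi}\left[F_s\,(b_1^\dagger a_1)\,b_2^*+F_v\,(b_2^\dagger a_1)\,b_1^*\right],\nonumber\\
a_3^*&\to a_3^*+\frac{i\sqrt\eta}{32\pi}\,F_s\,(b_1^\dagger a_1)\,b_3^*\ ,
\label{amp}
\end{align}
with the loop functions familiar from~\cite{CRV},
\begin{equation}
F_s=\frac1{1-\eta}\ ,\qquad
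F_v=\int_0^1\frac{2(1-t)\,dt}{1+\eta t}=\frac{2}{\eta^2}\left[(1+\eta)\ln(1+\eta)-\eta\right].
\end{equation}
For $\bar X$ the couplings are conjugated but the factor $i$ is not. Exchange of $X$ in place of $X'$ involves only real products of couplings after the flavour sum. The remaining asymmetry $\epsilon_{23}$ is proportional to $\mathrm{Im}[(a_2^\dagger b_2)\,b_3^*a_3]$.

We now specialize to
\begin{equation}
a_i=\theta_ib_i\ ,\qquad\theta_3/\theta_2\ \text{real}\ ,\qquad\varphi\equiv\arg(\theta_1\theta_2)\ ,
\label{align}
\end{equation}
a structure that is automatic in the gauged model of Section 5. Then $\epsilon_{23}=0$, and squaring Eq.~(\ref{amp}) gives
\begin{align}
\epsilon\equiv\epsilon_{12}&=\frac{3\sqrt\eta}{32\pi A}\,|b_1|^2|b_2|^2\,(F_s+\rho^2F_v)\,\mathrm{Im}(\theta_1\theta_2)\nonumber\\
&=\frac{\sqrt{6B_1B_2}}{32\pi}\,\frac M\Lambda\,(F_s+\rho^2F_v)\sin\varphi\ ,
\label{eps}\\
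R\equiv\frac{\epsilon_{13}}{\epsilon_{12}}&=\frac{\theta_3}{\theta_2}\,\frac{|b_3|^2}{|b_2|^2}\,\frac{F_s}{F_s+\rho^2F_v}\ .
\label{R}
\end{align}
The overall sign is absorbed in that of $\varphi$. If $N$ is the yield of out-of-equilibrium decays and washout is absent, then $j_i=\epsilon_iN$. Equation~(\ref{yields}) becomes
\begin{equation}
Y_B=\frac{56}{79}(1+R)\,\epsilon N\ ,\qquad\frac{Y_D}{Y_B}=\frac{237}{56}\,\frac{R}{1+R}\ .
\label{main}
\end{equation}
The ratio depends on neither $\varphi$ nor $N$. With Eq.~(\ref{obs}) it gives $m_\Delta\simeq1.2\ \mathrm{GeV}/|R|$. It remains to bound $N$ from below and the washout from above.

We assume a symmetric thermal plasma at $T>M$, with $g_*=121.75$. Let $z=M/T$ and $\kappa=\Gamma/\mathcal H(M)$, where $\mathcal H$ is the Hubble rate. The total yield $Y$ of $X$ and $\bar X$ and the accumulated decays $N(z)$ obey
\begin{equation}
Y'=-\frac{\beta}{z^2}(Y^2-Y_{\rm eq}^2)-N'\ ,\qquad N'=P\,(Y-Y_{\rm eq})\ .
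\label{boltz}
\end{equation}
Here $P=\kappa zK_1/K_2\le\kappa z$, $Y_{\rm eq}=90z^2K_2/(\pi^4g_*)$, and $\beta=s\langle\sigma v\rangle_X/\mathcal H$ at $z=1$. We use the threshold cross section
\begin{equation}
\langle\sigma v\rangle_X=\frac{105g^4+12g^2g'^2+49g'^4}{2048\pi M^2}\ .
\end{equation}
SM final states contribute $81g^4+12g^2g'^2+43g'^4$ to the numerator (cf.~\cite{CFS}). Annihilation into $\Delta$, $\Psi$ and $h^+$ pairs adds $12g^4$, $12g^4+4g'^4$ and $2g'^4$. With $g^2=0.35$ and $g'^2=0.17$ at this scale, $\beta=8.3\times10^{16}\,\mathrm{GeV}/M$. The constants below apply to $10^{11}\le M/\mathrm{GeV}\le1.5\times10^{11}$.

The difference $\delta=Y-Y_{\rm eq}$ has $\delta'>0$ at $\delta=0$. At $\delta=z^2/(2\beta)$ it has $\delta'\le0$, because $|Y'_{\rm eq}|\le Y_{\rm eq}$. Hence $0\le\delta\le z^2/(2\beta)$, and $Y$ decreases. In particular $\delta\le Y_{\rm eq}(10)+50/\beta\le64/\beta$ at all times.

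For $z\ge8$, the function $Z=Y+N(z)-N(8)$ satisfies $Z'\ge-\beta Z^2/z^2$. Integrating $(1/Z)'\le\beta/z^2$, with $Y_{\rm eq}(8)=9.0\times10^{-5}$, gives
\begin{equation}
N\equiv N(\infty)\ge\left[\frac1{Y_{\rm eq}(8)}+\frac\beta8\right]^{-1}\ge\frac{6.8}{\beta}\ .
\label{Nlow}
\end{equation}
Integrating $N'\le\kappa z\delta$ with the two upper bounds on $\delta$ then gives
\begin{equation}
N(z)/N\le\min\left(\kappa z^4/54,\ 5\kappa z^2,\ 1\right).
\label{Nup}
\end{equation}

Washout comes from inverse decays and from $X'$ exchange. For $T\ll M'$, the summed squared amplitudes of $LL\to h^-\Delta^*$ and $L\Psi\to h^-\Delta$ are $6(1+\rho^2)\hat s/\Lambda^2$ and $3|b_1|^2|b_3|^2\hat s/M'^2$. With Boltzmann statistics, a squared amplitude $C\hat s$ gives the reaction density $CT^6/(16\pi^5)$. We include a factor $\frac12$ for identical leptons and a factor 4 for the conjugate and crossed processes, and find
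\begin{equation}
\gamma_{12}=\frac{3(1+\rho^2)T^6}{4\pi^5\Lambda^2}\ ,\qquad
\frac{\gamma_{13}}{\gamma_{12}}=\frac{|b_3|^2}{(1+\rho^2)|b_2|^2}\ .
\end{equation}
The rate $\gamma_{23}$ has a further factor $T^2/M'^2$, and off-shell $X$ exchange is of fourth order in the $a_i$. Both are negligible.

Let $\xi_i$ be the flavour-averaged sum of $\mu/T$ over the particles of channel $i$, and let $Y_X=-\sum_ij_i$ be the asymmetry of $X$. Then
\begin{equation}
j_i'=\epsilon_iN'+B_iP\,(Y_X-Y_{\rm eq}\xi_i)+\sum_k\frac{\gamma_{ik}}{s\mathcal Hz}(\xi_k-\xi_i)\ .
\end{equation}
Since $Y_X$ vanishes initially and finally, the sum over $i$ gives $\int PY_X\,dz=\sum_kB_k\int PY_{\rm eq}\xi_k\,dz$. Therefore
\begin{equation}
j_i(\infty)-\epsilon_iN=\sum_k\int dz\left[B_iB_kPY_{\rm eq}+\frac{\gamma_{ik}}{s\mathcal Hz}\right](\xi_k-\xi_i)\ .
\label{wash}
\end{equation}

We bound this to first order in the washout rates, dropping relative terms of order $R$. The bound does not depend on which spectator reactions are in equilibrium. A light species has asymmetry $y_a=\chi_a\mu_aT^2/s$, with $\chi=\frac13$ for $L_\alpha,\Psi,h^+$ and $\chi=1$ for $\Delta$. Define $\|y\|^2=\sum_ay_a^2/\chi_a$, using the Hilbert--Schmidt norm in lepton flavour. A reaction with stoichiometric vector $\nu$ changes $y$ along $-\nu\,(\nu\cdot\mu)$, so it cannot increase $\|y\|$.

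The difference of any two channels has norm at most 4. The largest is that of channels 1 and 2, with squared norm at most $12+3+1$. The decays inject this difference at the rate $\epsilon N'$. By Eq.~(\ref{amp}), the injected lepton matrix is proportional to $\mathrm{diag}[0,m_2(F_s-\rho F_v),m_3(F_s+\rho F_v)]$. Its entries have one sign, so flavour does not enlarge the norm. Thus $\|y\|\le4|\epsilon|N(z)$, and the Cauchy--Schwarz inequality gives
\begin{equation}
|\xi_k-\xi_i|\le16\,(s/T^3)\,|\epsilon|\,N(z)\ .
\end{equation}

We insert this and Eq.~(\ref{Nup}) into Eq.~(\ref{wash}). For the inverse decays we use $B_i(1-B_i)\le\frac14$, $sPY_{\rm eq}/T^3=4\kappa z^3K_1/\pi^2$ and $\int z^7K_1\,dz=1575\pi/2$. For the scatterings we use $\int z^{-2}\min(5\kappa z^2,1)\,dz=2\sqrt{5\kappa}$. The result is
\begin{align}
|j_1-\epsilon_1N|&\le\left(75\kappa^2+4.5\,W\sqrt\kappa\right)|\epsilon|N\ ,\nonumber\\
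|j_3-\epsilon_3N|&\le\left(75\kappa^2+4.5\,W\sqrt\kappa\;\gamma_{13}/\gamma_{12}\right)|\epsilon|N\ ,
\label{bound}
\end{align}
where $W=16\gamma_{12}/(T^3\mathcal H)|_{z=1}=3.9\times10^{16}\,\mathrm{GeV}\times M/\Lambda^2$.

On-shell $X'$ has little effect. The same inverse-decay integral bounds its washout of $j_1$ by the fraction $300\kappa\kappa'B_1'B_2'\eta^2$, where primes refer to $X'$. This is below 1\% at both points considered in this paper, and the change in $j_3$ is smaller by a further factor $|b_3|^2/|b_2|^2$. The CP asymmetries of $X'$ are smaller than those of $X$ by a factor of order $A/|b_1|^2<10^{-7}$, while its yield is at most $2\times10^3N$.

As an explicit point, take
\begin{gather}
M=10^{11}\ \mathrm{GeV}\ ,\qquad M'=10^{12}\ \mathrm{GeV}\ ,\nonumber\\
|b_1|=|b_2|=0.2\ ,\qquad|b_3|=0.01\ ,\qquad|\theta_i|=2\times10^{-5}\ .
\end{gather}
Then $\Lambda=2.5\times10^{13}$ GeV, and Eq.~(\ref{l7}) gives $\lambda_7=0.10$. We find $|\epsilon|=7.2\times10^{-5}|\sin\varphi|$, $|R|=1.67\times10^{-3}$, $\kappa=2.7\times10^{-6}$ and $W=6.3$. Equation~(\ref{bound}) limits the corrections to both $j_1$ and $j_3$ to 5\%. When it decays, $X$ carries about 1\% of the energy density, so entropy production is negligible.

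Equations~(\ref{main}) and (\ref{Nlow}) now give
\begin{equation}
|Y_B|\ge3.9\times10^{-10}\,|\sin\varphi|\ ,\qquad|Y_D/Y_B|=(7.1\pm0.7)\times10^{-3}\ .
\end{equation}
A change of at most about 5\% in $b_3$ reproduces Eq.~(\ref{target}). A phase with $|\sin\varphi|<0.23$ and the appropriate sign then gives the observed $Y_B$.

\section{Scotogenic model with $U(1)_D$ broken to $Z_3$}

A discrete symmetry is safe from gravitational violation if it is the remnant of a gauge symmetry~\cite{KW}. As in~\cite{BPR}, we gauge a $U(1)_D$ under which the SM is neutral, and break it with one singlet $\zeta$. We normalize the charge of $\Delta$ to 1 and allow $\zeta$ any charge $Q>0$. The $n$ vectorlike doublets $\Sigma_q$ may have arbitrary real charges $q$. We require the following of the renormalizable theory:
\begin{itemize}
\item[(i)] The three vertices of the neutrino mass loop are allowed.
\item[(ii)] The unbroken group forbids $\mathrm{Tr}\,\Delta^2$, that is, $2/Q$ is not an integer.
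\item[(iii)] There is no second $U(1)$ under which $\Delta$ has unit charge while $\zeta$ and the SM are neutral.
\end{itemize}
Condition (ii) prevents oscillations. Condition (iii) is necessary if $\Delta^0$ is the only dark relic and its asymmetry arises from a symmetric initial state. The choice $Q=2$ of~\cite{BPR} violates (ii), and an unbroken $U(1)_D$ leaves no net dark charge.

\emph{Conditions (i)--(iii) require $n\ge3$. For $n=3$ they hold precisely when $Q=3$, $h^+$ has charge $-1$, and the doublet charges are}
\begin{equation}
\{1,2,3\}\ ,\qquad\{-1,1,2\}\qquad\text{or}\qquad\{-2,-1,1\}\ .
\label{sets}
\end{equation}

To prove this, suppose $n\le3$. Condition (i) means that $h^+$ has charge $-1$ and some doublet has charge 1. By (ii), integers differing by 1 or 2 are not congruent modulo $Q$. The terms $\zeta^*H^\dagger\Delta H$ and $\zeta^{*k}\mathrm{Tr}\,\Delta^2$ are then absent, and the potential contains $\zeta$ only through $|\zeta|^2$.

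Count $L$ as a doublet of charge 0. Doublets of charges $q$ and $q'$ share a $\Delta$ vertex if $q-q'=\pm1$, an $h^+$ vertex if $q+q'=1$, and a $\zeta$ vertex if $q-q'=\pm Q$. No doublet has an $h^+$ vertex with itself, since $\Sigma^Ti\sigma_2\Sigma=0$.

Let $\mathcal C$ be the set of charges reached from 0 through $\Delta$ and $h^+$ vertices. It contains $\{0,1\}$, which can be extended only by 2 or $-1$. In turn, $\{0,1,2\}$ can be extended only by 3 or $-1$, and $\{-1,0,1\}$ only by $\pm2$. So $\mathcal C$ consists of at most four consecutive integers.

Suppose first that $\mathcal C$ has at most three elements. We construct a second charge $\tilde q$ that violates (iii). Set $\tilde q=q$ on $\Delta$, $h^+$ and $\mathcal C$, and $\tilde q=0$ on $\zeta$. It suffices to extend $\tilde q$ so that the $\Delta$ and $h^+$ vertices conserve it and doublets with congruent charges have equal $\tilde q$. At most two doublets lie outside $\mathcal C$, and there are three cases.

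1) They share no $\Delta$ or $h^+$ vertex. Give each one $\tilde q=q_0$ if its charge is congruent to some $q_0\in\mathcal C$, and $\tilde q=0$ otherwise. This is consistent because the elements of $\mathcal C$ are pairwise incongruent.

In the other two cases, two doublets outside $\mathcal C$ share a $\Delta$ or an $h^+$ vertex, so $\mathcal C=\{0,1\}$. They cannot share both, since their charges would then be 0 and 1.

2) One of them has charge congruent to $q_0\in\{0,1\}$. Give it $\tilde q=q_0$ and let the shared vertex fix the other. Every doublet then has $\tilde q\equiv q$ modulo $Q$, and all values of $\tilde q$ lie among three consecutive integers. Congruent charges therefore have equal $\tilde q$.

3) Neither charge is congruent to 0 or 1. For a $\Delta$ vertex take $\tilde q=q$, which works because the two charges are incongruent. For an $h^+$ vertex give both doublets $\tilde q=\frac12$.

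Hence $\mathcal C$ has four elements, so $n=3$ and the charges are those of Eq.~(\ref{sets}). Without a $\zeta$ vertex, $\tilde q=q$ on the doublets would violate (iii). Such a vertex requires $Q\in\{1,2,3\}$, and (ii) selects $Q=3$. Conversely, for $Q=3$ the $\Delta$ vertices force $\tilde q=q$ on all doublets, and the $\zeta$ vertex violates this charge. This completes the proof.

The last assignment in Eq.~(\ref{sets}) realizes the mechanism of Section 4. With $\Psi=\Sigma_{-1}$, the interactions are
\begin{align}
-\mathcal L\supset{}&g_{1\alpha}h^+L_\alpha^Ti\sigma_2\Sigma_1+g_{2\alpha}\Sigma_1^c\Delta L_\alpha+g_3\Sigma_{-2}^c\Delta^\dagger\Psi+f_\alpha\Psi^c\Delta^\dagger L_\alpha\nonumber\\
&+y\,\zeta\,\Sigma_1^c\Sigma_{-2}+y'\zeta^*\Sigma_{-2}^c\Sigma_1+\mathrm{H.c.}\ ,
\end{align}
where $\Psi^c\Delta\Sigma_{-2}$ is again omitted. All new fermions are vectorlike, so there are no anomalies. We take the dark photon and dark Higgs boson to be much heavier than $M'$ and the reheating temperature.

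The VEV of $\zeta$ mixes $\Sigma_1$ with $\Sigma_{-2}$. In terms of two mixing angles, with sines $s_{L,R}$ and cosines $c_{L,R}$, and one phase,
\begin{gather}
\Sigma_1=s_LX+c_LX'\ ,\nonumber\\
\Sigma_1^c=s_Re^{i\varphi}X^c+c_RX'^c\ ,\qquad\Sigma_{-2}^c=c_Re^{i\varphi}X^c-s_RX'^c\ .
\end{gather}
This reproduces Eqs.~(\ref{L}) and (\ref{align}), with
\begin{equation}
b_i=(g_1c_L,\ g_2c_R,\ -g_3s_R)\ ,\qquad
\theta_i=\Big(\frac{s_L}{c_L},\ \frac{s_R}{c_R}e^{i\varphi},\ -\frac{c_R}{s_R}e^{i\varphi}\Big)\ .
\end{equation}
The mixing angles cancel in Eq.~(\ref{R}), leaving
\begin{equation}
R=-\frac{|g_3|^2}{|g_2|^2}\,\frac{F_s}{F_s+\rho^2F_v}\ .
\end{equation}

To show that the observed abundances are attained, take
\begin{gather}
M=1.5\times10^{11}\ \mathrm{GeV}\ ,\qquad M'=2M\ ,\nonumber\\
|g_1|=1.5\ ,\quad|g_2|=2\times10^{-3}\ ,\quad s_L=8\times10^{-5}\ ,\quad s_R=0.05\ ,
\end{gather}
and let $|g_3|$ range from 0 to $1.2\times10^{-4}$. Then $\Lambda=1.0\times10^{14}$ GeV, $\lambda_7=0.45$, $F_s=1.333$, $F_v=0.926$ and $W=0.59$. Over the whole range $\kappa\le2.3\times10^{-3}$ and $|\epsilon|\ge1.8\times10^{-5}|\sin\varphi|$. Equation~(\ref{bound}) limits the correction to $j_1$ to 13\%, so
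\begin{equation}
|Y_B|\ge1.3\times10^{-10}\,|\sin\varphi|\ .
\end{equation}

At $g_3=0$ the dark asymmetry vanishes. At the upper end of the range $|R|=2.67\times10^{-3}$, while the correction to $j_3/(\epsilon N)$ is below $4\times10^{-4}$. There $|Y_D/Y_B|>8\times10^{-3}$. By continuity, Eq.~(\ref{target}) holds at an intermediate value, close to $|g_3|=10^{-4}$. The rates do not depend on $\varphi$, so both asymmetries scale with $\sin\varphi$, which can then be chosen to give the observed $Y_B$.

At this point the hierarchy $s_L\ll s_R$ requires a cancellation of a few parts in $10^3$ in the doublet mass matrix. We chose it to keep $\kappa$ small enough for Eq.~(\ref{bound}) to be useful, and have not analysed larger $\kappa$. The point of Section 4 needs no such cancellation.

\section{Conclusions}

The triplet $\Delta\sim(3,0)$, the singlet $h^+\sim(1,2)$ and three vectorlike doublets suffice for neutrino masses, dark matter and the baryon asymmetry. One doublet generates the neutrino masses, leaving the lightest neutrino massless at one loop. A second produces both asymmetries in its decays, and the third opens the channel that changes dark number.

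In the $Z_3$ variant the ratio of asymmetries is given by Eq.~(\ref{main}), with washout controlled by Eq.~(\ref{bound}). In place of the 2.5 TeV thermal triplet of~\cite{BPR}, a 700 GeV triplet makes up all of the DM and satisfies present limits. Disappearing-track and direct searches can test it.

In the gauged variant no multiplet is added to the $U(1)_D$ model of~\cite{BPR}. Three doublets are the minimum, and for this number the $Z_3$ remnant is forced.

The abundances were obtained from the standard integrated Boltzmann equations. We have not resummed the logarithm in Eq.~(\ref{l7}), which would rescale the required $\lambda_7$. The DM-to-baryon ratio fixes a ratio of couplings and is not predicted. As in other non-supersymmetric models of high-scale leptogenesis, the light scalar masses must be tuned against corrections from the heavy fermions.

\end{document}
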